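\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\def\di{\partial}
\def\dibar{\overline\partial}
\def\e{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Extending holomorphic mappings]
{Extending holomorphic mappings from subvarieties in non-Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a closed complex subvariety of an arbitrary complex manifold $X$.
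We prove that if Cartan's extension theorem holds modulo $A$ for sections of
vector bundles, then the Oka principle with interpolation holds modulo $A$ for
sections of every holomorphic fiber bundle with Oka fiber. We characterize the
pairs $(X,A)$ with this property. Among them are pairs in which $X$ is not
holomorphically convex.
\end{abstract}
\maketitle

\section{Introduction}
A complex manifold $Y$ is {\em Oka} if it has the convex approximation
property (CAP): holomorphic maps to $Y$ from neighborhoods of a compact convex
set $K\subset\C^n$ are uniform limits on $K$ of entire maps. Forstneri\v c
\cite{F1} proved that a holomorphic map to such $Y$ from a closed subvariety of
a Stein manifold $X$ extends holomorphically to $X$ as soon as it extends
continuously. Here we make no convexity assumption on $X$, and we find exactly
when this theorem holds relative to a subvariety $A\subset X$.

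We say that a holomorphic fiber bundle $Z\to X$ has the
{\em interpolation property modulo $A$} if the following holds. Let
$X_0\subset X$ be a closed complex subvariety, $D\subset X$ a closed discrete
set, and $s\in\N$. Let $f_0\colon X\to Z$ be a continuous section which is
holomorphic near $A\cup D$ and whose restriction to $X_0$ is holomorphic.
Then there is a homotopy of sections $f_t$, fixed on $X_0\cup A\cup D$, such
that $f_1$ is holomorphic on $X$ and agrees with $f_0$ to order $s$ along
$A\cup D$. For a vector bundle the homotopy is automatic, and this is a linear
extension problem.

\begin{theorem}\label{t1}
Let $A$ be a closed complex subvariety of a connected complex manifold $X$.
If every holomorphic vector bundle on $X$ has the interpolation property
modulo $A$, then so does every holomorphic fiber bundle on $X$ with Oka fiber.
\end{theorem}

The hypothesis is necessary, since $\C^n$ is Oka. When it holds, a holomorphic
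map from a closed subvariety of $X$ to an Oka manifold extends holomorphically
to $X$ if and only if it has a continuous extension which is holomorphic near
$A$. The words `near $A$' cannot be replaced by `on $A$' (example \ref{ex2}).

Oka principles of this kind are known for the following sources:
\begin{itemize}
\item[---] Stein manifolds \cite{F1} and Stein spaces \cite{F2}, with
$A=\emptyset$;
\item[---] $1$-convex manifolds, with $A$ the exceptional set (Henkin and
Leiterer \cite{HL} for homogeneous fibers; Prezelj \cite{P}, Prezelj and
Slapar \cite{PS}, Stopar \cite{St});
\item[---] certain negative vector bundles over weakly pseudoconvex manifolds,
with $A$ the zero section, for maps satisfying a domination condition
(Kusakabe and Matsumura \cite{KM}, who also announce results for more general
weakly pseudoconvex sources).
\end{itemize}
On the side of the target, CAP implies the parametric Oka property \cite{F3}
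and is equivalent to strong dominability \cite{ADGWX}.

Each of these sources carries a plurisubharmonic exhaustion function. In
theorem \ref{t1} none is given, and we work instead with the ideal
$I(A)\subset\cO(X)$ of functions vanishing on $A$. For $K\subset X$ compact put
\[
 \widehat K_A=\{x\in X\colon |h(x)|\le \sup\nolimits_K|h|
 \ \text{ for all } h\in I(A)\},
\]
where $\sup_\emptyset=0$. We call $(X,A)$ a {\em Stein pair} if
\begin{itemize}
\item[(S1)] each $\widehat K_A$ is the union of $A$ and a compact set;
\item[(S2)] for each closed subvariety $X_0\subset X$, possibly empty,
$I(A\cup X_0)$ generates the ideal sheaf of $X_0$ on $X\setminus A$;
\item[(S3)] each holomorphic vector bundle on $X$ is spanned over
$X\setminus A$ by its global holomorphic sections.
\end{itemize}
Thus $(X,\emptyset)$ is a Stein pair exactly when $X$ is Stein. The proof of
theorem \ref{t1} gives the following characterization.

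\begin{corollary}\label{c1}
For $X$ a connected complex manifold and $A\subset X$ a closed complex
subvariety, the following are equivalent:
\begin{enumerate}
\item[(a)] all holomorphic vector bundles on $X$ have the interpolation
property modulo $A$;
\item[(b)] $(X,A)$ is a Stein pair;
\item[(c)] all holomorphic fiber bundles on $X$ with Oka fiber have the
interpolation property modulo $A$;
\item[(d)] {\rm (c)} holds, and if $f_0$ is also holomorphic near
$\widehat K_A$, the homotopy can be kept arbitrarily close to $f_0$ on the
compact set $K$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{p1}
A connected complex manifold $X$ and a closed subvariety $A$ form a Stein pair
in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is holomorphically convex and $A$ contains all compact
irreducible subvarieties of positive dimension;
\item[(ii)] $X$ has a smooth plurisubharmonic exhaustion function, $A$ is a
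smooth hypersurface with $\cO(-A)$ positive, and $A$ has a proper holomorphic
map with connected fibers onto a connected open Riemann surface.
\end{itemize}
\end{proposition}

Case (i) contains the Stein and the $1$-convex manifolds. In case (ii) all
holomorphic functions on $X$ may be constant on the noncompact set $A$
(example \ref{ex1}), so that $X$ is not holomorphically convex.

For many targets, including all complex homogeneous manifolds and all Oka
domains in Stein manifolds, it is enough to test functions, and $X$ may be
singular.

\begin{theorem}\label{t2}
Let $A$ be a closed subvariety of a reduced complex space $X$ such that
$X\times\C\to X$ has the interpolation property modulo $A$. Then so does
$X\times Y\to X$ for every Oka manifold $Y$ whose tangent bundle is spanned by
global holomorphic vector fields.
\end{theorem}

In \S 2 we extend holomorphic vector bundles from neighborhoods of $A$ to $X$.
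This makes (S3) applicable to the normal bundle of a section. In \S 3 we
construct local sprays along $A$. Theorems \ref{t1} and \ref{t2} are proved in
\S 4, where the Stein case from \cite{F2} is used as an ingredient.
Proposition \ref{p1} and the examples occupy \S 5.

\section{An extension theorem for vector bundles}
Complex spaces are reduced and second countable. We write $\Delta_\rho^d$ and
$\B_r$ for open polydiscs and balls centered at $0$. In this section $X$ is a
complex space and $(X,A)$ satisfies (S1) and (S2). Applying (S2) to the empty
set and to points, we see that $I(A)$ has no common zero off $A$, and that
finitely many of its elements embed a neighborhood of any given compact subset
of $X\setminus A$.

A set $P=\widehat K_A$ will be called {\em $A$-convex}. For instance, $A$ is
$A$-convex. Functions in $I(A)$ are bounded on $P$, and closed subsets of $P$
which miss $A$ are compact. If $g\in I(A)$ then $P'=P\cap\{|g|\le1\}$ is again
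$A$-convex, and we call $(P',P)$ an {\em elementary pair}.

\begin{lemma}\label{l1}
Let $P$ be $A$-convex and let $U\supset P$ be open.
\begin{itemize}
\item[(a)] For $g\in I(A)$ the set $X_g=\{g\ne0\}$ is Stein.
\item[(b)] There is a smooth plurisubharmonic function $\psi\ge0$ on $X$ with
$\psi<1/2$ on $P$ and $\psi>1$ off $U$.
\item[(c)] For each $A$-convex $\widetilde P\supset P$ there is a chain
$P\subset P^0\subset\cdots\subset P^m=\widetilde P$ of elementary pairs with
$P^0\subset U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\cO(X_g)$-hull of a compact set $K\subset X_g$ lies in the compact
set $\widehat K_A\cap\{|g|\ge\min_K|g|\}$, and $I(A)$ separates the points of
$X_g$.

(b) Choose $A$-convex sets $P=P_0\subset P_1\subset\cdots$ whose interiors
exhaust $X$. Write $X\setminus U$ as a locally finite union of compact sets
$Q_j$, $j\ge1$. Each $P_n$ meets only finitely many of them, so
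$Q_j\cap P_{n(j)}=\emptyset$ for some $n(j)\to\infty$. There is a finite sum
$\psi_j=\sum|h|^2$, with $h\in I(A)$, such that $\psi_j<2^{-j-1}$ on
$P_{n(j)}$ and $\psi_j>1$ on $Q_j$. Take $\psi=\sum\psi_j$.

(c) As $\widetilde P\setminus U$ is compact, there are
$g_1,\ldots,g_m\in I(A)$ with $|g_i|<1$ on $P$ and $\max_i|g_i|>1$ on
$\widetilde P\setminus U$. Put
$P^j=\widetilde P\cap\{|g_i|\le1\text{ for all }i>j\}$.
\end{proof}

\begin{lemma}\label{l2}
Let $P$ be $A$-convex, $g\in I(A)$, $X_0\subset X$ a closed subvariety, and $V$
a neighborhood of $P\cap\{|g|\ge1\}$. There are an open set $B$ with
$P\cap\{|g|>1\}\subset B\subset V$ and a map $\Phi\in I(A)^d$ with
$\sup_P|\Phi_j|<1$ for all $j$, such that $(\Phi,g)$ embeds $B$ as a closed
subvariety of $\Delta_1^d\times\{|w|>1\}$. Moreover, for some $m\le d$ the
functions $\Phi_1,\ldots,\Phi_m$ vanish on $X_0$ and generate its ideal sheaf
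on $B$.
\end{lemma}

\begin{proof}
Choose an open set $V'\Subset V\setminus A$ containing $P\cap\{|g|\ge1\}$.
The compact set $bV'\cap\{|g|\ge1\}$ misses $P$, so we can arrange that
$\max_j|\Phi_j|>1$ on it. Add small multiples of functions in $I(A)$ which
embed a neighborhood of $\overline{V'}$, and of functions in $I(A\cup X_0)$
which generate the ideal of $X_0$ there. Then $(\Phi,g)$ is a proper embedding
of $B=V'\cap\{|g|>1,\ \max_j|\Phi_j|<1\}$.
\end{proof}

\begin{theorem}\label{bundles}
Let $N$ be a topological complex vector bundle on $X$ with a holomorphic
structure near an $A$-convex set $P$. Then $N$ has a holomorphic structure on
$X$ which coincides with the given one near $P$.
\end{theorem}

\begin{proof}
First let $(P',P'')$ be an elementary pair, $P'=P''\cap\{|g|\le1\}$, and let
$N$ be holomorphic on an open set $U\supset P'$. Replacing $g$ by a power, we
have $P''\cap\{|g|\le6\}\subset U$. Let $B$ be given by lemma \ref{l2} for
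$P''$ and $V=U\cup\{|g|>6\}$. Both $B$ and $B'=B\cap\{|g|<6\}\subset U$ are
Stein.

By Grauert's theorem \cite{Gr}, $N|_B$ has a holomorphic structure $N'$, and
the identity $N|_{B'}\to N'|_{B'}$ is homotopic through topological
isomorphisms to a holomorphic isomorphism. Cutting off the parameter of this
homotopy by a function of $|g|$, we get a topological isomorphism
$N|_B\to N'$ which is holomorphic where $|g|<4$. Use it to pull back the
structure of $N'$. This makes $N$ holomorphic on the neighborhood
$B\cup(U\cap\{|g|<4\})$ of $P''$, with no change near $P'$.

Now exhaust $X$ by $A$-convex sets containing $P$, and pass from each to the
next by lemma \ref{l1}(c). The process is stationary on every compact set, and
it never changes the germ of the structure at a point of $P$.
\end{proof}

\section{A local spray theorem}
Let $\pi\colon Z\to X$ be a holomorphic submersion and $f$ a holomorphic
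section near a closed set $P$. A {\em local spray} around $f$ over $P$ is a
holomorphic map $\sigma$ from a neighborhood of $P\times\{0\}$ in
$X\times\C^M$ to $Z$ with $\pi\sigma(x,t)=x$ and $\sigma(x,0)=f(x)$. It is
{\em dominating} at $x$ if $\di_t\sigma(x,0)$ maps $\C^M$ onto the fiber of
$N=f^*\ker d\pi$ at $x$.

The set $f(P)$ need not have a Stein neighborhood. We use a Stein tube which
is pinched along a hypersurface, an idea due to Prezelj \cite{P} in the
$1$-convex case. To deal with a noncompact $A$ we note that, for $g\in I(A)$
and any continuous function $C$, the product $Cg$ is bounded on some
neighborhood of a given $A$-convex set.

\begin{theorem}\label{spray}
Let $X$ be a connected manifold, let $(X,A)$ satisfy {\rm (S1)} and
{\rm (S2)}, and let $f$ be a holomorphic section of $Z$ on a neighborhood $U$
of an $A$-convex set $P$. Suppose that there are $g,h_1,\ldots,h_l\in I(A)$,
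holomorphic vector fields $\zeta_1,\ldots,\zeta_l$ on $X$, and holomorphic
bundle maps $\xi\colon N\to U\times\C^M$ and $e\colon U\times\C^M\to N$ with
\begin{equation}\label{frames}
 e\circ\xi=g\,\id_N,\qquad \sum\nolimits_j\zeta_j\otimes dh_j=g\,\id_{TX}.
\end{equation}
Then there is a local spray around $f$ over $P$ which is dominating on
$P\cap X_g$.
\end{theorem}

\begin{proof}
We may assume that $g\not\equiv0$. After rescaling $h_j$ and $\zeta_j$ we have
$\psi_0:=\sum|h_j|^2<1/2$ on $P$. Put $n=\dim X$ and $k=n+7$, and let
$0<\e\le1$.

\textit{Step 1: Coordinates.}
Take a locally finite cover of $U$ by coordinate balls $U_\alpha\Subset U$.
Choose fiber preserving holomorphic charts $v_\alpha$ from neighborhoods of
$f(\overline U_\alpha)$ to $N$ which send $f$ to the zero section and whose
fiber derivative along $f$ is the identity. A partition of unity on $U$
combines them into a smooth, fiberwise holomorphic map $v$. It maps a
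neighborhood $Z_0$ of $f(U)$ diffeomorphically onto a neighborhood of the zero
section. After shrinking $Z_0$ we have
$v=v_\alpha+q_\alpha(x,v_\alpha)(v_\alpha,v_\alpha)$ over $U_\alpha$, where
$q_\alpha$ is a smooth family of bilinear maps.

Writing $x=\pi(z)$, consider the complex manifold
\[
 W=\{(z,y)\in Z_0\times\C^M\colon g(x)\ne0,\ e(x)y=0\}
\]
and the $\C^M$-valued maps
\[
 w=\frac{\xi v(z)+y}{\e g^k},\qquad u_\alpha=\frac{\xi v_\alpha(z)+y}{\e g^k}.
\]
Since $\C^M=\xi(N_x)\oplus\ker e(x)$ when $g(x)\ne0$, the pair $(x,u_\alpha)$
is a holomorphic chart on $W$, and $(x,w)$ is a diffeomorphism onto an open
set. We have $v=\e g^{k-1}ew$, $v_\alpha=\e g^{k-1}eu_\alpha$, and
\begin{equation}\label{w}
 w=u_\alpha+\e g^{k-2}r_\alpha,\qquad
 r_\alpha=\xi\, q_\alpha(x,\e g^{k-1}eu_\alpha)(eu_\alpha,eu_\alpha).
\end{equation}
Here $r_\alpha$ is smooth in $(x,u_\alpha,\e)$, also where $\e g=0$.

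\textit{Step 2: A Stein tube.}
In what follows, $C$ is a positive continuous function on $U$, independent of
$\alpha$ and $\e$, which we enlarge finitely many times. We work over the
points $x\in U\cap X_g$ with
\begin{equation}\label{small}
 \e\,C(x)\,|g(x)|\le1.
\end{equation}
For large $C$, all values $|w|\le1$ and $|u_\alpha|\le2$ are attained over
such a point $x\in U_\alpha$, and $|w|\le1$ implies $|u_\alpha|<2$. Also,
$J_\alpha=\det(\di w/\di u_\alpha)$ satisfies $|J_\alpha-1|\le1/2$ for
$|u_\alpha|\le2$.

Let $\omega_\alpha$ be the Euclidean form in $(x,u_\alpha)$. By
\eqref{frames},
\[
 \Theta_\alpha:=i\di\dibar(\psi_0+|u_\alpha|^2)\ge C^{-1}|g|^2\omega_\alpha.
\]
By \eqref{w}, the second derivatives of $|w|^2-|u_\alpha|^2$ and of
$\log|J_\alpha|^2$ on $\{|u_\alpha|\le2\}$ are at most $\e|g|^3$ times a
continuous function of $x$. Hence, after enlarging $C$, condition
\eqref{small} implies that the Levi forms of both functions lie between
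$-\Theta_\alpha/4$ and $\Theta_\alpha/4$.

Let $\Lambda_\alpha$ be the sum of the squared moduli of the $n\times n$
minors of $(\zeta_1,\ldots,\zeta_l)$ in the coordinates of $U_\alpha$. The
Cauchy--Binet formula and \eqref{frames} give
$\Lambda_\alpha\ge C^{-1}|g|^{2n}$. With $d\lambda$ the Lebesgue measure,
\[
 dV_0=|g|^{-2}\Lambda_\alpha^{-1}\,d\lambda(x)\,d\lambda(w)
     =|g|^{-2}\Lambda_\alpha^{-1}|J_\alpha|^2\,d\lambda(x,u_\alpha)
\]
does not depend on $\alpha$. Put
$\Theta_0=i\di\dibar(\psi_0+|w|^2)\ge\frac34\Theta_\alpha$. By \eqref{w} we
have $|\dibar w|^2_{\Theta_0}\le C\e^2|g|^{2k-6}$. Thus, for a fixed smooth
volume form $d\mu$ on $X$,
\begin{equation}\label{int}
 |\dibar w|^2_{\Theta_0}\,dV_0\le\e^2C|g|^6\,d\mu(x)\,d\lambda(w)
 \qquad\text{on }\{|w|\le1\}.
\end{equation}

Now fix $C$. Since $g=0$ on $A$ and $P\setminus A$ is relatively compact,
there is a neighborhood $U'\subset U$ of $P$ on which $C|g|$ is bounded and
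$C|g|^6$ is $\mu$-integrable. For small $\e$, \eqref{small} holds throughout
$U'$. Take $\psi$ from lemma \ref{l1}(b) for $P\subset U'$, and put
\[
 \varphi=\psi_0+\psi+|w|^2,\qquad T=\{\varphi<1\}\subset W,\qquad
 \Theta=i\di\dibar\varphi\ge\Theta_0.
\]
The map $(x,w)$ takes $T$ diffeomorphically onto the set
$\{\psi_0+\psi+|w|^2<1\}$ in $X_g\times\C^M$. Adding a plurisubharmonic
exhaustion function of the Stein manifold $X_g$ to $-\log(1-\varphi)$, we see
that $T$ is Stein.

\textit{Step 3: Correcting $w$.}
We use the H\"ormander--Demailly theorem \cite{De}, applied to the
anticanonical bundle. It says that if a smooth volume form $dV$ on a Stein
manifold with K\"ahler form $\Theta$ satisfies $-i\di\dibar\log dV\ge\Theta$,
then each square integrable $\dibar$-closed $(0,1)$-form $\beta$ equals
$\dibar b$ for some $b$ with $\int|b|^2dV\le\int|\beta|^2_\Theta\,dV$.

For $dV=e^{-2\varphi}dV_0$ on $T$ the curvature is
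\[
 2\Theta+i\di\dibar\log\Lambda_\alpha-i\di\dibar\log|J_\alpha|^2
 \ \ge\ 2\Theta-\Theta_\alpha/4\ \ge\ \Theta.
\]
By \eqref{int} we obtain a holomorphic map $F\colon T\to\C^M$ with
$\int_T|F-w|^2dV=O(\e^2)$.

Let $x_0\in P\cap U_\alpha$. In the chart $(x,u_\alpha)$, the tube $T$
contains the part $\{g\ne0\}$ of a neighborhood of $(x_0,0)$, and there
$dV\ge c|g|^{-2}d\lambda$. The neighborhood and $c>0$ can be chosen
independently of small $\e$. By \eqref{w}, the holomorphic map
$(F-u_\alpha)/g$ has $L^2$ norm $O(\e)$ on this set. It therefore extends
holomorphically across $\{g=0\}$, and Cauchy's estimates give
$\di_{u_\alpha}F(x,0)=I+g(x)\,O(\e)$ near $x_0$. This matrix equals $I$ on
$A$. As $P\setminus A$ is relatively compact, we can fix $\e$ so that it is
invertible at all points of $P$.

Solve $F(x,u_\alpha)=F(x,0)+t$ for $u_\alpha=u_\alpha(x,t)$ with
$u_\alpha(x,0)=0$, and set
\[
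 \sigma(x,t)=v_\alpha^{-1}\bigl(\e g(x)^{k-1}e(x)\,u_\alpha(x,t)\bigr).
\]
If $g(x)\ne0$, this is the $Z$-component of the local inverse of
$F-F(f(x),0)$ on the fiber $W_x$, so it does not depend on $\alpha$. By the
identity theorem the local definitions agree as germs along $P\times\{0\}$,
and so they define a local spray. Its derivative
$\e g^{k-1}e\,(\di_{u_\alpha}F)^{-1}$ is surjective where $g\ne0$.
\end{proof}

\section{Proof of theorems \ref{t1} and \ref{t2}}
We begin with the linear conditions. Suppose that $X\times\C$ has the
interpolation property modulo $A$. If (S1) failed, some
$\widehat K_A\setminus A$ would contain an infinite set $D$ which is closed
and discrete in $X$. Interpolation would give $h\in I(A)$ unbounded on $D$,
which is impossible.

Next let $x\notin A$, and let $\eta$ be a germ at $x$ vanishing on $X_0$. Take
$D=\{x\}$ and $f_0=\chi\eta$, where $\chi$ is a cut-off function equal to $1$
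near $x$. We get elements of $I(A\cup X_0)$ which agree with $\eta$ at $x$ to
any given order, and Krull's intersection theorem yields (S2). In the same
way, the interpolation property for vector bundles yields (S3).

From now on we assume one of the following:
\begin{itemize}
\item[(I)] $X$ is a connected manifold, $(X,A)$ is a Stein pair, and
$\pi\colon Z\to X$ is a holomorphic fiber bundle with Oka fiber;
\item[(II)] $X$ is a complex space, (S1) and (S2) hold, and $Z=X\times Y$
with $Y$ as in theorem \ref{t2}.
\end{itemize}
Fix a complete distance on $Z$, a closed subvariety $X_0\subset X$, and
$s\in\N$.

We shall use the Stein case in the form of \cite[Theorem 1.4(B)]{F2}. Consider
a fiber bundle with Oka fiber over a reduced Stein space, and a continuous
section which is holomorphic on a closed subvariety and near a compact
holomorphically convex set $L$. Then this section is homotopic to a
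holomorphic one, by a homotopy which is fixed on the subvariety and
arbitrarily small on $L$.

\begin{proposition}\label{pmain}
Let $(P',P)$ be an elementary pair and let $K\subset P'$ be compact. Let $f$
be a continuous section of $Z$ which is holomorphic near $P'$ and on $X_0$.
There is a homotopy, fixed on $A\cup X_0$ and arbitrarily small on $K$, from
$f$ to a section which is holomorphic near $P$ and agrees with $f$ to order
$s$ along $A$.
\end{proposition}

\begin{proof}
We glue sprays, as in \cite{Gro} and \cite{F1}. The corrections will be
holomorphic functions of finitely many elements of $I(A)$, and so they will
automatically be defined near all of $A$. Let $P'=P\cap\{|g|\le1\}$, and let
$f$ be holomorphic on an open set $U\supset P'$.

\textit{Step 1: The choice of $g$.}
We claim that, after shrinking $U$ and changing $g\in I(A)$, we have $|g|\le1$
on $P'$ and $P\cap\{|g|\le6\}\subset U$, and there is a local spray $\sigma$
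around $f$ over $P\cap\{|g|\le6\}$ which is dominating on the compact set
$P\cap\{1\le|g|\le6\}$. In case (II), replace $g$ by a power and compose the
local flows of finitely many vector fields on $Y$.

In case (I), $N=f^*\ker d\pi$ is a topological bundle on $X$ which is
holomorphic on $U$. By theorem \ref{bundles} we may shrink $U$ and regard $N$
as holomorphic on $X$. Let $\mathfrak a\subset I(A)$ be the set of all
functions which can take the place of $g$ in \eqref{frames} for some globally
defined $e,\xi,\zeta_j,h_j$. Forming direct sums shows that $\mathfrak a$ is
an ideal.

This ideal has no common zero at a point $x\notin A$. Indeed, let $p$ be the
rank of $N$. By (S3) for $N$ and $N^*$ there are $e\colon X\times\C^p\to N$
and $\xi\colon N\to X\times\C^p$ which are invertible at $x$, and
$e\,\mathrm{adj}(\xi e)\,\xi=\det(\xi e)\,\id_N$. The same argument applies to
$TX$, where (S2) allows us to take $\xi=(dh_1,\ldots,dh_n)$ with
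$h_j\in I(A)$. The product of the two determinants with any element of $I(A)$
lies in $\mathfrak a$.

Choose finitely many $\gamma_i\in\mathfrak a$ without common zeros on a
neighborhood $V$ of $P\cap\{|g|\ge1\}$, and take $B$ and $\Phi$ from lemma
\ref{l2}. Write $1=\sum\gamma_i\beta_i$ with $\beta_i\in\cO(B)$. Extending
$\beta_i$ to $\Delta_1^d\times\{|w|>1\}$, we can approximate it on the compact
set $P\setminus U\subset B$ by a polynomial in $\Phi$, $g$ and $1/g$. Clearing
denominators gives $\gamma\in\mathfrak a$ without zeros on $P\setminus U$.
Scale it so that $|\gamma|\le1$ on $P$. For large $\nu$, the function
$\gamma g^\nu\in\mathfrak a$ has modulus $\le1$ on $P'$ and $>6$ on
$P\setminus U$. Take it as the new $g$. Theorem \ref{spray} now proves the
claim.

In both cases we replace $\sigma(x,t)$ by $\sigma(x,g(x)^{s+1}t)$, and we
shrink its domain so that its fibers over $X$ are balls. For any holomorphic
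map $a$, the section $\sigma(x,a(x))$ then agrees with $f$ to order $s$ along
$A$.

\textit{Step 2: Approximation off $A$.}
Choose a neighborhood $V_0$ of $P\cap\{1\le|g|\le6\}$ and $r>0$ such that
$\sigma$ is defined and submersive in $t$ on $V_0\times\B_{4r}$. Let $B$,
$\Phi$ and $m$ now be given by lemma \ref{l2} with $V=V_0\cup\{|g|>6\}$. Fix
$\rho'<\rho<1$ with $\sup_P|\Phi_j|<\rho'$ for all $j$. The set
\[
 L=\{x\in B\colon \max\nolimits_j|\Phi_j|\le\rho,\ 2\le|g|\le5\}
   \times\overline\B_{2r}
\]
is compact and holomorphically convex in the Stein space $B\times\B_{4r}$.

Let $\chi$ be a cut-off function equal to $1$ on $[0,11/2]$ and to $0$ on
$[6,\infty)$. On $B\times\B_{4r}$ put $G_0(x,t)=\sigma(x,\chi(|g(x)|)t)$ for
$|g(x)|\le6$, and $G_0(x,t)=f(x)$ otherwise. Apply the Stein case to the
pull-back of $Z$. This gives a homotopy $G_\tau(x,t)\in Z_x$, $\tau\in[0,1]$,
which is fixed on $(X_0\cap B)\times\{0\}$ and as close to $\sigma$ on $L$ as
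we wish, with $G_1$ holomorphic.

Over the Stein space $(B\cap\{|g|<6\})\times\B_{4r}$ choose a holomorphic
complement to $\ker\di_t\sigma$ in the trivial bundle with fiber $\C^M$. By
the implicit function theorem there is a unique small $c_\tau(x,t)$ in this
complement such that
\begin{equation}\label{trans}
 G_\tau(x,t)=\sigma\bigl(x,t+c_\tau(x,t)\bigr),\qquad (x,t)\in L.
\end{equation}
It is continuous in $(\tau,x,t)$, and it vanishes for $\tau=0$ and on
$X_0\times\{0\}$. The map $c_1$ is holomorphic in the interior of $L$.

\textit{Step 3: Splitting.}
Let $(z,w,t)$ be the coordinates on
$\Omega=\Delta_\rho^d\times\{2<|w|<5\}\times\B_{2r}$. By means of
$(\Phi,g,t)$ we regard $c_1$ as a map on a closed subvariety of $\Omega$. Its
components are sections of the image of the ideal sheaf generated by
$z_1,\ldots,z_m$ and the coordinates of $t$. By Cartan's theorem B and the
open mapping theorem, $c_1$ extends to a holomorphic map
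$c\colon\Omega\to\C^M$ whose components lie in that ideal and which is as
small as we wish on $\Delta_{\rho'}^d\times\{3<|w|<4\}\times\B_r$.

Consider the Banach space of bounded holomorphic maps
$\Delta_{\rho'}^d\times\{3<|w|<4\}\to\C^M$. The projections $\Pi_+$ and
$\Pi_-$ onto the nonnegative and the negative powers of $w$ are bounded. For
small $c$, Cauchy's estimates show that $b\mapsto-\Pi_-c(z,w,b)$ is a
contraction of the closed ball of radius $r/2$. Let $b$ be its fixed point and
put $a=\Pi_+c(z,w,b)$. Then
\begin{equation}\label{split}
 b+c(z,w,b)=a.
\end{equation}
The map $a$ extends holomorphically to $|w|<4$ and $b$ to $|w|>3$, and both
are uniformly small. Iteration from $b=0$ shows that both vanish where
$z_1=\cdots=z_m=0$. Hence $a(x):=a(\Phi(x),g(x))$ and $b(x):=b(\Phi(x),g(x))$
vanish on $A\cup X_0$ wherever they are defined.

\textit{Step 4: Gluing.}
Consider the open sets
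\begin{align*}
 O_1&=\{x\in B\cup\{|g|<2\}\colon \Phi(x)\in\Delta^d_{\rho'},\ |g(x)|<4,\
       (x,a(x))\in\mathrm{dom}\,\sigma\},\\
 O_2&=\{x\in B\colon \Phi(x)\in\Delta^d_{\rho'},\ |g(x)|>3\}.
\end{align*}
Since $a=0$ on $A$ and $P\setminus A$ is relatively compact, $O=O_1\cup O_2$
contains $P$ when $a$ is small enough. By \eqref{trans} and \eqref{split}, the
sections $\sigma(x,a(x))$ on $O_1$ and $G_1(x,b(x))$ on $O_2$ together form a
holomorphic section $f_1$ on $O$. It agrees with $f$ to order $s$ along $A$.

It remains to construct the homotopy. On $O_1\cap O_2$ we have
$G_\tau(x,\tau b)=\sigma(x,a_\tau)$, where $a_\tau=\tau b+c_\tau(x,\tau b)$.
Note that $a_0=0$ and $a_1=a$. Let $\theta$ be a cut-off function of $|g|$
which is $0$ for $|g|\le13/4$ and $1$ for $|g|\ge7/2$. Put
\[
 f_\tau(x)=\begin{cases}
 \sigma\bigl(x,(1-\theta)\tau a+\theta a_\tau\bigr),&x\in O_1,\\
 G_\tau(x,\tau b),&x\in O_2,\ |g(x)|>7/2.
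 \end{cases}
\]
This is a homotopy on $O$ from $f$ to $f_1$ which is fixed on $A\cup X_0$ and
small on $K$. To extend it to $X$, multiply $\tau$ by a cut-off function
supported in $O$ and equal to $1$ near $P$.
\end{proof}

We now complete the proofs. Conditions (S1)--(S3) pass from $A$ to
$A'=A\cup D$. This is clear for (S2) and (S3). For (S1), let
$x\notin\widehat K_A\cup D$. Choose $h\in I(A)$ with $h(x)=1>\sup_K|h|$, and
$\eta\in I(A')$ with $\eta(x)\ne0$. The functions $\eta h^\nu$ show that
$x\notin\widehat K_{A'}$. Thus $\widehat K_{A'}\subset\widehat K_A\cup D$, and
we may assume that $D=\emptyset$.

Let $f_0$ be holomorphic on $X_0$ and near $\widehat K_A$, where $K$ may be
empty. Choose compact sets $K=K_0\subset K_1\subset\cdots$ whose interiors
exhaust $X$, and let $P_j$ be their $A$-convex hulls. Lemma \ref{l1}(c) and
finitely many applications of proposition \ref{pmain} deform a section
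holomorphic near $P_j$ and on $X_0$ to one holomorphic near $P_{j+1}$. The
deformation is fixed on $A\cup X_0$ and moves the section by less than
$2^{-j-1}\e$ on $K_j$, and its two ends agree to order $s$ along $A$.

The concatenation of these homotopies converges locally uniformly to a
holomorphic section with all the required properties. Case (II) proves theorem
\ref{t2}. Case (I) proves (b)$\Rightarrow$(d) in corollary \ref{c1}. We showed
(a)$\Rightarrow$(b) above, and (d)$\Rightarrow$(c)$\Rightarrow$(a) is trivial.
This proves corollary \ref{c1} and theorem \ref{t1}. \qed

\section{Proof of proposition \ref{p1}}
In case (i), let $R\colon X\to S$ be the Remmert reduction. Then $R(A)$ is a
subvariety of the Stein space $S$, and $R$ maps $X\setminus A$
biholomorphically onto $S\setminus R(A)$. Cartan's theorem A, applied to
coherent direct images under $R$, gives (S2) and (S3). The argument with
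$\eta h^\nu$ above shows that $\widehat K_A\setminus A$ lies in the
$\cO(X)$-hull of $K$, which gives (S1).

In case (ii), let $\rho$ be the exhaustion function, put $X^c=\{\rho<c\}$, and
let $p\colon A\to S$ be the given map. Since $\rho|_A$ descends to a
subharmonic exhaustion function of $S$, we have $A\cap X^c=p^{-1}(S^c)$ for a
Runge open set $S^c\Subset S$. Let $\cF$ be a locally free sheaf or a coherent
ideal sheaf on $X$, and put $\cF_k=\cF\otimes\cO(-kA)\subset\cF$.

We use the following known facts. Given $c<d$, for all large $l$ the sheaf
$\cF_l$ is generated on $X^d$ by its sections there, $H^1(X^d,\cF_l)=0$, and
$H^0(X^d,\cF_l)$ has dense image in $H^0(X^c,\cF_l)$. The first two come from
Fujiki's vanishing theorem for coherent sheaves \cite{Fu}. For the third,
write $\cF$ on $X^d$ as a quotient of a sum of powers of $\cO(A)$, lift
sections over $X^c$ by the same theorem, and apply the approximation theorem
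for holomorphic forms of top degree with values in a positive line bundle
\cite{Ka}. Our task is to make the power independent of $c$ and $d$.

\begin{lemma}\label{l3}
Suppose that a coherent sheaf $\cQ$ on $X$ has a finite filtration whose
quotients are coherent $\cO_A$-modules $\cM$ with $R^1p_*\cM$ of discrete
support. Then $H^0(X^d,\cQ)$ has dense image in $H^0(X^c,\cQ)$ for all $c<d$.
\end{lemma}

\begin{proof}
We use induction on the length of the filtration. Length one is Runge's
theorem for $p_*\cM$. In general take the exact sequence
$0\to\cM\to\cQ\to\cQ'\to0$ given by the first term of the filtration. The
obstruction to lifting a section of $\cQ'$ over $X^d$ lies in the finite
dimensional space
\[
 H^1(X^d,\cM)=\bigoplus\nolimits_{y\in S^d}(R^1p_*\cM)_y.
\]
Let $\Sigma$ be the finite set of points of $S^d\setminus S^c$ at which this
stalk is nonzero. Let $\cJ\subset\cO_X$ be the ideal of $p^{-1}(\Sigma)$, and
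let $t\in\cO(S)$ vanish exactly on $\Sigma$.

For large $m_0$, multiplication by $t$ is injective on $t^{m_0}\cM$. Hence the
image of $R^1p_*(t^m\cM)\to R^1p_*\cM$ lies in $t^{m-m_0}R^1p_*\cM$, and it
vanishes on $\Sigma$ for large $m$. By the Artin--Rees lemma,
$\cM\cap\cJ^\nu\cQ\subset t^m\cM$ for large $\nu$. So sections of
$\cJ^\nu\cQ'$ have no obstruction on $\Sigma$.

The sheaf $\cJ^\nu\cQ'$ equals $\cQ'$ on $X^c$, and the induction hypothesis
applies to it. The liftable sections form a closed subspace of finite
codimension in $H^0(X^c,\cQ')$, and a dense subspace meets such a subspace
densely. Therefore the image of any $u\in H^0(X^c,\cQ)$ can be approximated by
sections of $\cJ^\nu\cQ'$ over $X^d$ which have no obstruction on $S^c$
either. These lift to sections $\tilde u\in H^0(X^d,\cQ)$. By the open mapping
theorem, $u-\tilde u$ is the sum of a small section of $\cQ$ and a section of
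$\cM$. The latter can be approximated by the case of length one.
\end{proof}

Since $\cO(-A)|_A$ is $p$-ample, there is $k_0\ge1$ such that
$R^1p_*(\cF_j/\cF_{j+1})$ vanishes on a fixed disc in $S$ for all $j\ge k_0$.
These sheaves thus have discrete support. Fix $k\ge k_0$. Given $c<d$, choose
$l>k$ large. Sections of $\cF_k/\cF_l$ over $X^d$ lift to $\cF_k$, and density
holds both for $\cF_l$ and, by lemma \ref{l3}, for $\cF_k/\cF_l$. As at the
end of the last proof, it follows for $\cF_k$. Since $c<d$ were arbitrary,
$H^0(X,\cF_k)$ has dense image in every $H^0(X^c,\cF_k)$.

For $x\notin A$ and $k$ large, global sections of $\cF_k$ therefore generate
$\cF$ at $x$. This gives (S2) and (S3). Finally let $K\subset X^c$ and
$x\notin X^c\cup A$. For large $k$ there is $h\in H^0(X,\cO(-kA))$ with
$h(x)=1$. Taking for $\cF$ the ideal of $x$, we approximate $h$ on $K$ by
$h'\in I(A)$ with $h'(x)=0$. The function $h-h'$ shows that
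$x\notin\widehat K_A$, which gives (S1). \qed

\begin{example}\label{ex1}
This example rests on the cohomological obstruction to blowing down which is
familiar from \cite{Fu}. Let $\Gamma$ be a compact Riemann surface of genus at
least $2$, and let $L$ be a line bundle with $L^2=K_\Gamma$. Represent a
nonzero class in $H^1(\Gamma,L^2)$ by a cocycle $c_{\alpha\beta}$ of fiberwise
quadratic functions on the total space of $L^{-1}$, whose local coordinates we
denote by $(z,v_\alpha)$. Glue the sets $L^{-1}|_{U_\alpha}\times\C$ by
$\tau_\alpha=\tau_\beta+c_{\alpha\beta}$. We obtain a threefold $X$ containing
$A=\{v=0\}=\Gamma\times\C$.

A partition of unity gives a smooth function
$\tau=\tau_\alpha+a_\alpha(z)v_\alpha^2$ on $X$. For a negatively curved
metric on $L^{-1}$, the Levi form of $|v|^2$ is comparable to
$|v_\alpha|^2|dz|^2+|dv_\alpha|^2$. A multiple of it therefore bounds the Levi
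forms of $\pm\mathrm{Re}\,\tau$ and $\pm\mathrm{Im}\,\tau$. For large $R$,
\[
 \rho=\sum\nolimits_{\lambda^4=1}\exp\bigl(\mathrm{Re}(\lambda\tau)+R|v|^2\bigr)
\]
is a plurisubharmonic exhaustion function. The bundle $\cO(-A)$ is the
pull-back of $L$, and it becomes positive when its metric is multiplied by
$e^{-\rho}$. So $(X,A)$ is a Stein pair.

Any $F\in\cO(X)$ restricts on $A$ to a function $F_0(\tau)$. Comparing the
terms of order two in $v$ shows that $F_0'(\tau)c_{\alpha\beta}$ is a
coboundary for each $\tau$. Hence $F_0$ is constant, and $X$ is not
holomorphically convex.
\end{example}

\begin{example}\label{ex2}
Blow up $\C^2$ at a point, and then at a point of the exceptional curve. The
resulting smooth toric surface $X$ is Oka. It retracts onto $A=C_1\cup C_2$,
where $C_1^2=-2$ and $C_2^2=-1$, and $(X,A)$ is a Stein pair. An automorphism
of $A$ exchanging $C_1$ and $C_2$ thus extends to a continuous map $X\to X$.
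A holomorphic extension $F$ would be locally biholomorphic at $C_1\cap C_2$,
so $F^*C_1=C_2+G$ with $G$ effective and not containing $C_2$. This gives the
contradiction $-2=F^*C_1\cdot C_2\ge-1$.
\end{example}

\smallskip
\noindent\textbf{A concluding remark.}
Condition (S3) was used only for $TX$ and for normal bundles of sections and
their duals. We do not know whether it follows from (S1) and (S2). If it does,
theorem \ref{t2} holds for all Oka targets when $X$ is smooth. We have not
proved theorem \ref{t1} for singular $X$, nor a version with parameters.

\end{document}
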